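\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\F}{\mathcal{F}}
\DeclareMathOperator{\FP}{\mathcal{FP}}
\newcommand{\cdq}{\mathrm{cd}_{\mathbb{Q}}}
\newcommand{\HF}{\mathbf{H}\mathfrak{F}}

\numberwithin{equation}{section}

\begin{document}

\title[Stabilisers of oligomorphic actions]{Stabilisers of oligomorphic actions \\ and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier-Facio, Kropholler, Lyman and Zaremsky proved that when a group in Kropholler's hierarchy acts oligomorphically on an infinite set, the stabiliser of some non-empty finite subset fails to be of type $\FP_\infty$. Their proof relies on the Bartholdi--Cornulier--Kochloukova criterion for wreath products and on the Kropholler--Mislin theorem. We give a short direct proof, using only the pigeonhole principle and the basic formal properties of group cohomology. The same argument gives a sharp bound for groups of finite rational cohomological dimension, and a homological version of their theorem on flag complexes.
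\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

An action of a group $G$ on a set $S$ is called \emph{oligomorphic} if $S^n$ splits into finitely many $G$-orbits for each $n$ \cite{cameron90}. This note concerns such actions for groups in Kropholler's hierarchy $\HF$ \cite{kropholler93}. By definition, $\HF$ is the least class of groups obeying two rules: every finite group is a member; and a group is a member whenever it acts on a contractible CW-complex of finite dimension, permuting the cells, so that all cell stabilisers are members.

We give a new proof of the following theorem of Fournier-Facio, Kropholler, Lyman and Zaremsky.

\begin{theorem}[{\cite[Theorem 1.1]{FFKLZ}}]
\label{thm action}
    Suppose that a group $G \in \HF$ acts oligomorphically on an infinite set $S$. Then the stabiliser of some non-empty finite subset of $S$ is not of type $\FP_\infty$.
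\end{theorem}

Here a group $\Gamma$ has \emph{type $\FP_n$} if some projective resolution of $\Z$ over $\Z\Gamma$ is finitely generated in degrees at most $n$, and \emph{type $\FP_\infty$} if this holds for every $n$. A group shares these properties with its subgroups of finite index \cite[Proposition VIII.5.1]{brown82}, so we are free to work with pointwise stabilisers.

The proof in \cite{FFKLZ}, which is the only earlier one we know of, passes through an auxiliary group. If all the stabilisers have type $\FP_\infty$, then so does $G$, by a criterion of Brown \cite{brown87}, and then so does $\Z \wr_S G$, by the theorem of Bartholdi, Cornulier and Kochloukova \cite{bartholdi15}. Closure properties of $\HF$ place this wreath product in $\HF$. The Kropholler--Mislin theorem \cite{kropholler:mislin}, which rests on complete cohomology, then prevents it from containing a free abelian group of infinite rank.

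Our proof needs none of these results, and takes place inside $G$. Suppose again that all the stabilisers have type $\FP_\infty$. The pigeonhole principle shows that a cohomology class of a stabiliser, with coefficients in a free $\Q G$-module, restricts to zero once enough further points are fixed (Lemma~\ref{lem pigeonhole}). The definition of $\HF$ carries this property from free modules to all $\Q G$-modules (Lemma~\ref{lem induction}). But the class $1 \in H^0(-,\Q)$ never restricts to zero.

\medskip

\textbf{Sources of the argument.} Two of the ingredients are due to Kropholler. Lemma~\ref{lem induction} is a form of his induction over the hierarchy \cite{kropholler93} (see also \cite{cornick96}); it takes one paragraph, and we prove it in full. He also studied direct limits of cohomology over a family of subgroups in \cite{kropholler06}, and we use such a limit for bookkeeping. What we add is Lemma~\ref{lem pigeonhole} and its application to the family of stabilisers. The closest statement we know is \cite[Lemma 2.5]{kropholler06}, a vanishing result for commensurated subgroups of type $\FP_\infty$ and infinite index, whose proof also moves a support off itself. The counting resembles that used to bound the height of a quasiconvex subgroup of a hyperbolic group \cite{GMRS}.

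\medskip

\textbf{Groups of finite dimension.} Lemma~\ref{lem pigeonhole} works one degree at a time. So when the rational cohomological dimension $\cdq(G)$ is finite, we can say which finiteness property fails.

\begin{theorem}
\label{thm dimension}
    Suppose that a group $G$ with $\cdq(G) \leq d < \infty$ acts oligomorphically on an infinite set $S$. Then the stabiliser of some non-empty finite subset of $S$ is not of type $\FP_d$.
\end{theorem}

Houghton's groups show that $\FP_d$ cannot be replaced by $\FP_{d-1}$ (Example~\ref{ex houghton}).

\medskip

\textbf{Actions on simplicial complexes.} The proof also applies to complexes other than the full simplex on $S$.

\begin{theorem}
\label{thm complex}
    Suppose that a group $G \in \HF$ acts simplicially on an infinite-dimensional simplicial complex, with finitely many orbits of simplices in each dimension. Then the stabiliser of some non-empty simplex is not of type $\FP_\infty$.
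\end{theorem}

For flag complexes, \cite[Theorem 1.4]{FFKLZ} gives the weaker conclusion that $G$ or some simplex stabiliser lacks the homotopical property $\F_\infty$. The homological version is left conditional there on a conjecture about graph-wreath products.

\section{Oligomorphic actions}

In this section we prove Theorem~\ref{thm action}, and then Theorem~\ref{thm dimension}. Modules are left modules, and $\alpha|_K$ denotes the restriction of a cohomology class $\alpha$ to a subgroup $K$. Restriction commutes with maps of coefficients and with the long exact sequence in cohomology; see \cite[Chapter III]{brown82}. We start with the key lemma.

\begin{lemma}
\label{lem pigeonhole}
    Let $L$ be a subgroup of type $\FP_n$ of a group $\Gamma$, let $M$ be a free $\Q\Gamma$-module, and let $\alpha \in H^n(\Gamma, M)$. There exists $m \geq 0$ such that, for any distinct cosets $g_0L, \dots, g_mL$ in $\Gamma$, the class $\alpha$ restricts to zero on $K = \bigcap_{i=0}^m g_iLg_i^{-1}$.
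\end{lemma}

\begin{proof}
    Choose a $\Q$-basis $X$ of $M$ that is freely permuted by $\Gamma$. For $U \subseteq X$, let $p_U \colon M \to M$ be the linear map that fixes the elements of $U$ and kills those of $X \setminus U$. Then $p_Up_V = p_{U \cap V}$, and $gp_Ug^{-1} = p_{gU}$ for $g \in \Gamma$. In particular, $p_U$ acts on the cohomology with coefficients in $M$ of any subgroup that preserves $U$.

    As $L$ has type $\FP_n$, the class $\alpha|_L$ is represented by a cocycle defined on a finitely generated $\Z L$-module. The images of the generators lie in the span of a finite set $E \subseteq X$, so the cocycle takes values in the span of $U = LE$. Hence $p_U$ fixes $\alpha|_L$. Put $m = |E|$.

    It follows that $p_{gU}$ fixes $\alpha|_{gLg^{-1}}$ for every $g \in \Gamma$. Indeed, compute the cohomology of all subgroups from one projective resolution $(P_*, \partial)$ of $\Z$ over $\Z\Gamma$, and let $a \colon P_n \to M$ be a $\Gamma$-equivariant cocycle representing $\alpha$. We know that $a - p_Ua = b\partial$ for some $L$-equivariant cochain $b$. Conjugating by $g$ gives $a - p_{gU}a = (gbg^{-1})\partial$, and $gbg^{-1}$ is $gLg^{-1}$-equivariant.

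    Thus $\alpha|_K$ is fixed by each $p_{g_iU}$, and hence by their product $p_{g_0U \cap \dots \cap g_mU}$. So it suffices to show that this intersection is empty. Suppose it contains $x$, and write $x = g_il_ie_i$ with $l_i \in L$ and $e_i \in E$, for $0 \leq i \leq m$. By the pigeonhole principle, $e_i = e_j$ for some $i \neq j$. Since $\Gamma$ acts freely on $X$, we get $g_il_i = g_jl_j$, contradicting $g_iL \neq g_jL$.
\end{proof}

Next comes Kropholler's induction, which is the only place where $\HF$ enters.

\begin{lemma}
\label{lem induction}
    Let $G \in \HF$, and let $\C$ be an isomorphism-closed class of $\Q G$-modules such that:
    \begin{enumerate}[label=\textup{(\roman*)}]
        \item $\C$ contains the projective modules;
        \item $\C$ is closed under arbitrary direct sums;
        \item if $M' \leq M$ are both in $\C$, then so is $M/M'$.
    \end{enumerate}
    Then $\C$ contains every $\Q G$-module.
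\end{lemma}

\begin{proof}
    Call a subgroup $K \leq G$ \emph{good} if $\Ind_K^G V = \Q G \otimes_{\Q K} V$ lies in $\C$ for every $\Q K$-module $V$. Finite subgroups are good by (i), since for them $V$ is projective by Maschke's theorem. Suppose that $K$ acts on a contractible $d$-dimensional CW-complex $Y$, permuting the cells, with good cell stabilisers. The augmented cellular chain complex of $Y$ with coefficients in $V$ is an exact sequence
    \[0 \to C_d(Y) \otimes V \to \dots \to C_0(Y) \otimes V \to V \to 0\]
    of $\Q K$-modules, under the diagonal action. Each $C_i(Y) \otimes V$ has one summand for every $i$-cell, and $K$ permutes the summands as it permutes the cells, so it is a direct sum of modules induced from cell stabilisers. Apply the exact functor $\Ind_K^G$. By (ii) and transitivity of induction, each $\Ind_K^G(C_i(Y) \otimes V)$ lies in $\C$. Using (iii) repeatedly from left to right, so does the image of each map, and in the end so does $\Ind_K^G V$. Hence $K$ is good.

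    This shows that the class of groups all of whose isomorphic copies in $G$ are good obeys the two rules defining $\HF$. It therefore contains $G$, so $G$ is good, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm action}]
    Let $A$ range over the non-empty finite subsets of $S$, directed by inclusion, and let $G_A$ be the pointwise stabiliser of $A$. Suppose that every $G_A$ has type $\FP_\infty$. For a $\Q G$-module $M$, form the direct limit along restriction maps
    \[T^n(M) = \varinjlim_A H^n(G_A, M).\]
    Let $\C$ be the class of modules $M$ with $T^n(M) = 0$ for all $n \geq 0$. We check the conditions of Lemma~\ref{lem induction}.

    (i) Since $T^n$ is additive, it is enough to treat a free $\Q G$-module $M$. Let $\alpha \in H^n(G_A, M)$, and note that $M$ is also free over $\Q G_A$. As $G$ has finitely many orbits on $S^{|A|+1}$, the group $G_A$ has finitely many orbits on $S$. Therefore
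    \begin{equation}
    \label{eq orbit}
        \text{some $G_A$-orbit contains infinitely many distinct points $s_0, s_1, \ldots$ of $S$.}
    \end{equation}
    Choose $g_i \in G_A$ with $g_is_0 = s_i$, and let $L = G_{A \cup \{s_0\}}$. The cosets $g_iL$ are distinct, and $g_iLg_i^{-1} = G_{A \cup \{s_i\}}$. By Lemma~\ref{lem pigeonhole} with $\Gamma = G_A$, the class $\alpha$ restricts to zero on $G_{A \cup \{s_0, \dots, s_m\}}$ for some $m$. Hence $T^n(M) = 0$.

    (ii) The functor $\Hom_{\Z G_A}(P, -)$ commutes with direct sums when $P$ is finitely generated. Since $G_A$ has type $\FP_\infty$, so does $H^n(G_A, -)$, and therefore so does $T^n$.

    (iii) Direct limits preserve exactness, so $T^n(M) \to T^n(M/M') \to T^{n+1}(M')$ is exact.

    By Lemma~\ref{lem induction}, the trivial module $\Q$ lies in $\C$. But $T^0(\Q) = \Q$, a contradiction.
\end{proof}

\subsection{Groups of finite dimension}

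When $\cdq(G)$ is finite, a projective resolution takes the place of Lemma~\ref{lem induction}.

\begin{proof}[Proof of Theorem~\ref{thm dimension}]
    Suppose that every $G_A$ has type $\FP_d$. Step (i) above still shows that $T^n$ vanishes on projective $\Q G$-modules for $n \leq d$. A projective resolution of $\Q$ of length at most $d$ breaks into short exact sequences
    \[0 \to Z_{n+1} \to P_n \to Z_n \to 0 \qquad (0 \leq n \leq d),\]
    with $P_n$ projective, $Z_0 = \Q$ and $Z_{d+1} = 0$. Since $T^n(P_n) = 0$, each connecting map $T^n(Z_n) \to T^{n+1}(Z_{n+1})$ is injective. So $\Q = T^0(Z_0)$ embeds in $T^{d+1}(Z_{d+1}) = 0$, which is absurd.
\end{proof}

The bound is attained by the groups used in \cite{FFKLZ} to show that no single $\FP_n$ can replace $\FP_\infty$ in Theorem~\ref{thm action}.

\begin{example}
\label{ex houghton}
    Let $d \geq 2$, and let $G$ be Houghton's group of permutations of $S = \{1, \dots, d\} \times \N$ that are eventually a translation on each ray. It contains all finitely supported permutations, so the action is oligomorphic. These form a countable locally finite normal subgroup with quotient $\Z^{d-1}$, so $\cdq(G) \leq 1 + (d-1) = d$. Renumbering the rays shows that the pointwise stabiliser of any finite set is isomorphic to $G$, which has type $\FP_{d-1}$ \cite[Theorem 5.1]{brown87}.
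\end{example}

\section{Simplicial complexes}

The proof of Theorem~\ref{thm action} used oligomorphicity only to obtain \eqref{eq orbit}, and made no other use of the $G$-invariance of $S$. It therefore applies verbatim to any infinite subset $S$ of a $G$-set such that \eqref{eq orbit} holds for all non-empty finite $A \subseteq S$. It remains to find such a set of vertices.

\begin{proof}[Proof of Theorem~\ref{thm complex}]
    Let $O_k$ be the set of $G$-orbits of tuples $(v_0, \dots, v_k)$ of distinct vertices that span a simplex. Each $O_k$ is finite and non-empty, and forgetting the last vertex gives a map $O_{k+1} \to O_k$. By K\H{o}nig's lemma, there are orbits $o_k \in O_k$ such that $o_{k+1}$ maps to $o_k$ for all $k$. Every tuple in $o_k$ extends to one in $o_{k+1}$, since some translate of it does. We thus obtain an infinite set of vertices $S = \{v_0, v_1, \dots\}$ all of whose non-empty finite subsets span simplices.

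    Let $A = \{a_1, \dots, a_k\} \subseteq S$ have size $k \geq 1$. As $O_k$ is finite, infinitely many of the tuples $(a_1, \dots, a_k, s)$ with $s \in S \setminus A$ lie in one $G$-orbit. Their last entries lie in one $G_A$-orbit, so \eqref{eq orbit} holds. The proof of Theorem~\ref{thm action} now gives a non-empty finite $A \subseteq S$ such that $G_A$ is not of type $\FP_\infty$, and $G_A$ has finite index in the stabiliser of the simplex spanned by $A$.
\end{proof}

\end{document}
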